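\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}

\title{\bf A short proof of an inequality for the surface area of projections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Giannopoulos, Koldobsky and Valettas bounded the least surface area of a hyperplane projection of a convex
body in terms of its volume, its surface area and its minimal surface area parameter. We prove their theorem, with the
same constant, by estimating one mixed volume from above and from below. The only geometric inequality used is the
Brunn--Minkowski inequality, and it is used once. Changing one coefficient in the proof gives a stronger estimate, which is
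an equality for the Euclidean ball.
\end{abstract}

\section{Introduction}

This note concerns an extension of Koldobsky's hyperplane inequality for surface area. Let $n\gr 2$, write $|\cdot|$ for
volume and $S(\cdot)$ for surface area, and let $\omega_k$ be the volume of the Euclidean unit ball of ${\mathbb R}^k$.
Koldobsky \cite{Kol} showed that every projection body $Z$ in ${\mathbb R}^n$ satisfies
\begin{equation}\label{eq:kol}
|Z|^{\frac1n}\min_{\xi\in S^{n-1}}S(P_{\xi^\perp}(Z))\ls b_nS(Z),\qquad\text{where}\quad
b_n=\frac{(n-1)\omega_{n-1}}{n\omega_n^{\frac{n-1}{n}}}.
\end{equation}
Giannopoulos, Koldobsky and Valettas found a counterpart for an arbitrary convex body $K$, in terms of the minimal surface
area parameter
\begin{equation}\label{eq:partial}
\partial_K=\min_{T\in GL(n)}\frac{S(T(K))}{|T(K)|^{\frac{n-1}{n}}}=\min_{|\det T|=1}\frac{S(T(K))}{|K|^{\frac{n-1}{n}}}.
\end{equation}
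Our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{GKV}. We state it with the value $1$ for
their unspecified absolute constant $c_1$.

\begin{theorem}[Giannopoulos--Koldobsky--Valettas]\label{th:main}
Every convex body $K$ in ${\mathbb R}^n$ satisfies
\begin{equation}\label{eq:main}
|K|^{\frac1n}\min_{\xi\in S^{n-1}}S(P_{\xi^\perp}(K))\ls\frac{2b_n\partial_K}{n\omega_n^{\frac1n}}\,S(K)
\ls\frac{\partial_K}{\sqrt n}\,S(K).
\end{equation}
\end{theorem}

For the Euclidean ball, the first inequality in \eqref{eq:main} loses a factor of $2$. Our argument recovers this factor
with no additional tools.

\begin{theorem}\label{th:refined}
Every convex body $K$ in ${\mathbb R}^n$ satisfies
\begin{equation}\label{eq:refined}
|K|^{\frac1n}\min_{\xi\in S^{n-1}}S(P_{\xi^\perp}(K))\ls
\frac{b_n\partial_K}{n\omega_n^{\frac1n}}\Big(2S(K)-\partial_K|K|^{\frac{n-1}{n}}\Big),
\end{equation}
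with equality when $K$ is a Euclidean ball.
\end{theorem}

The proof of Theorem \ref{th:main} in \cite{GKV} passes through the volumes of the projections, and rests on two earlier
results. The first is the inequality
\begin{equation}\label{eq:GHP}
|K|\,S(P_{\xi^\perp}(K))\ls\frac{2(n-1)}{n}\,S(K)\,|P_{\xi^\perp}(K)|
\end{equation}
of Giannopoulos, Hartzoulaki and Paouris \cite{GHP}. Its shortest proof known to us is that of Fradelizi, Madiman, Meyer and
Zvavitch \cite[Lemma 5.3 and Section 3.3]{FMMZ}: one applies Minkowski's second inequality to a weighted sum of two segments,
and then passes from segments to the ball by linearity. The second is the upper bound of Giannopoulos and Papadimitrakis
\cite{GP} for the volume of the projection body $\Pi K$ in terms of $\partial_K$. It follows from the affine invariance of
$|\Pi K|/|K|^{n-1}$, Urysohn's inequality and Cauchy's surface area formula. Comparing the inradius of $\Pi K$ with its volume
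radius then gives a direction $\xi$ to be used in \eqref{eq:GHP}.

We neither use nor reprove these two results, and we do not estimate the volume of any projection. Let $B$ be the Euclidean
unit ball, let $T$ be a volume preserving minimizer in \eqref{eq:partial}, and consider the mixed volume
\[V(K,\ldots,K,B,E),\qquad E=T^{-1}(B).\]
Since $E$ is an average of segments, this is a weighted average of the numbers $S(P_{\xi^\perp}(K))$. On the other hand,
Minkowski's second inequality bounds it by $2S(K)S(T(K))/(n^2|K|)$. Thus the whole theorem follows from the tools that were
needed for \eqref{eq:GHP} alone, together with the arithmetic-geometric means inequality. The part of the earlier proof that
concerns projection bodies disappears.

Both steps use known devices. Integrating information on projections against the generating measure of a zonoid goes back to
the work of Petty \cite{Petty67} and Schneider \cite{Sch67} on Shephard's problem, and it underlies Koldobsky's proof of
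\eqref{eq:kol}. The upper bound is a case of an inequality of Fenchel \cite{Fen} (see also \cite{FGM}). We derive it in one
line, by the weighted sum argument that is applied to segments in \cite{FMMZ} and to Lorentzian polynomials in \cite{BH}.
What we add is the choice of the pair $(B,E)$, which joins the two steps directly, and the refinement \eqref{eq:refined}.

Section 2 collects the textbook facts that we need, and Section 3 contains the proofs. There we also give a direct proof of the
bound $c\sqrt n\,S(K)$ for the left-hand side of \eqref{eq:main}, which in \cite{GKV} depends on Ball's reverse isoperimetric
inequality \cite{Ball}. The lower bounds of \cite{GKV}, and its results on other quermassintegrals and codimensions, are not
treated here.

\section{Notation and background}

Throughout, $K$ is a fixed convex body in ${\mathbb R}^n$, that is, a compact convex set with interior points. No symmetry is
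assumed. The letters $L,M$ stand for non-empty compact convex sets, and $h_L(u)=\max_{x\in L}\langle x,u\rangle$ is the support
function. For a segment, $h_{[0,x]}(u)=\langle x,u\rangle_+$, where $t_+=\max\{t,0\}$. The surface area $S(K)$ is the coefficient
of $t$ in the polynomial $|K+tB|$. Volume and surface area of the orthogonal projection $P_{x^\perp}(K)$ are computed inside
$x^\perp$. We abbreviate
\[m(K)=\min_{\xi\in S^{n-1}}S(P_{\xi^\perp}(K)),\qquad \gamma_n=\frac{(n-1)\omega_{n-1}}{\omega_n},
\qquad\text{so that}\quad \frac{b_n}{n\omega_n^{\frac1n}}=\frac{\gamma_n}{n^2}.\]

\medskip

\noindent{\bf 2.1. Spherical averages.} Let $\sigma$ be the uniform probability measure on $S^{n-1}$. For a vector $v$ and a
matrix $A$,
\begin{equation}\label{eq:sphere}
\int_{S^{n-1}}\langle\theta,v\rangle_+\,d\sigma(\theta)=\frac{\omega_{n-1}}{n\omega_n}\|v\|_2,\qquad
\int_{S^{n-1}}\langle A\theta,\theta\rangle\,d\sigma(\theta)=\frac{\operatorname{tr}A}{n}.
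\end{equation}
The first identity comes from projecting a hemisphere onto its equatorial ball, and the second from symmetry.

\medskip

\noindent{\bf 2.2. Mixed volumes.} We put
\[V_K(L,M)=V(K,\ldots,K,L,M),\]
where $K$ is repeated $n-2$ times. By the basic properties of mixed volumes \cite[Section 5.1]{Sch}, $V_K$ is symmetric and
non-negative. In each argument it is monotone, translation invariant, and linear under Minkowski combinations with non-negative
coefficients. There is also a finite Borel measure $\mu$ on $S^{n-1}$, depending only on $K$, such that
\begin{equation}\label{eq:mu}
V_K(B,L)=\int_{S^{n-1}}h_L\,d\mu
\end{equation}
for all $L$; see \cite[Theorem 5.1.7]{Sch}. A mixed volume does not change when the same volume preserving linear map is applied
to all its arguments. Hence
\begin{equation}\label{eq:surface}
nV_K(K,B)=S(K),\qquad nV_K(K,T^{-1}(B))=S(T(K))\quad\text{if }|\det T|=1.
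\end{equation}
For $x\neq0$ and $s,t\gr0$, Fubini's theorem gives $|K+tB+s[0,x]|=|K+tB|+s\|x\|_2|P_{x^\perp}(K+tB)|$. Comparing the coefficients
of $st$ yields the usual projection formula
\begin{equation}\label{eq:proj}
n(n-1)V_K(B,[0,x])=\|x\|_2\,S(P_{x^\perp}(K)).
\end{equation}

\medskip

\noindent{\bf 2.3. The Brunn--Minkowski inequality.} This inequality \cite[Section 7.1]{Sch} says that the $n$-th root of
\[f(t)=|K+tL|=|K|+nV_K(K,L)\,t+\binom n2V_K(L,L)\,t^2+\cdots\]
is concave on $[0,\infty)$. In particular $nf(0)f''(0)\ls(n-1)f'(0)^2$, which is Minkowski's second inequality
\begin{equation}\label{eq:mink}
|K|\,V_K(L,L)\ls V_K(K,L)^2.
\end{equation}

\section{Surface area of hyperplane projections}

We begin with the lower bound for the mixed volume.

\begin{lemma}\label{lem:ellipsoid}
If $E$ is an ellipsoid of volume $\omega_n$ centered at the origin, then $m(K)\ls\gamma_nV_K(B,E)$.
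\end{lemma}

\begin{proof}
Write $E=A(B)$, where $A$ is symmetric and positive definite with $\det A=1$. Since $h_E(u)=\|Au\|_2$, the first identity in
\eqref{eq:sphere} expresses $E$ as an average of segments:
\[\frac{\omega_{n-1}}{n\omega_n}\,h_E(u)=\int_{S^{n-1}}h_{[0,A\theta]}(u)\,d\sigma(\theta).\]
Integrate in $u$ against $n(n-1)\mu$. By Fubini's theorem, \eqref{eq:mu} and \eqref{eq:proj},
\begin{equation}\label{eq:average}
\gamma_nV_K(B,E)=\int_{S^{n-1}}\|A\theta\|_2\,S(P_{(A\theta)^\perp}(K))\,d\sigma(\theta).
\end{equation}
As $\|A\theta\|_2\gr\langle A\theta,\theta\rangle$, the right-hand side is at least
$m(K)\frac{\operatorname{tr}A}{n}\gr m(K)(\det A)^{\frac1n}=m(K)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
Choose $T$ with $|\det T|=1$ and $S(T(K))=\partial_K|K|^{\frac{n-1}{n}}$, and let $E=T^{-1}(B)$. By \eqref{eq:surface},
\begin{equation}\label{eq:ab}
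\alpha:=V_K(K,B)=\frac{S(K)}{n},\qquad \beta:=V_K(K,E)=\frac{\partial_K|K|^{\frac{n-1}{n}}}{n}.
\end{equation}
Take $L=\beta B+\alpha E$. Expanding $V_K(L,L)$, keeping only the cross term, and using \eqref{eq:mink}, we get
\[2\alpha\beta\,|K|\,V_K(B,E)\ls|K|\,V_K(L,L)\ls V_K(K,L)^2=(2\alpha\beta)^2.\]
Lemma \ref{lem:ellipsoid} now gives
\[|K|\,m(K)\ls2\gamma_n\alpha\beta=\frac{2\gamma_n}{n^2}\,\partial_K\,S(K)\,|K|^{\frac{n-1}{n}},\]
which is the first inequality in \eqref{eq:main}. The second holds because, by \eqref{eq:sphere} and the Cauchy--Schwarz
inequality,
\[\frac{2\gamma_n}{n^2}\ls\frac{2\omega_{n-1}}{n\omega_n}=\int_{S^{n-1}}|\theta_1|\,d\sigma(\theta)\ls\frac1{\sqrt n}.\qedhere\]
\end{proof}

Lemma \ref{lem:ellipsoid} also applies to the term $V_K(B,B)$, which we have just discarded. Keeping it gives the refinement.

\begin{proof}[\bf Proof of Theorem \ref{th:refined}]
Let $E,\alpha,\beta$ be as above. By \eqref{eq:partial} we have $\beta\ls\alpha$, so we may take $L=\beta B+(\alpha-\beta)E$.
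Then $V_K(K,L)=\beta(2\alpha-\beta)$, while Lemma \ref{lem:ellipsoid}, applied to $B$ and to $E$, gives
\[V_K(L,L)\gr\beta^2V_K(B,B)+2\beta(\alpha-\beta)V_K(B,E)\gr\beta(2\alpha-\beta)\,\frac{m(K)}{\gamma_n}.\]
From \eqref{eq:mink} we obtain $|K|\,m(K)\ls\gamma_n\beta(2\alpha-\beta)$, and by \eqref{eq:ab} this is \eqref{eq:refined}.
For $K=B$ we have $\partial_K=n\omega_n^{1/n}$ by the isoperimetric inequality, and both sides of \eqref{eq:refined} equal
$(n-1)\omega_{n-1}\omega_n^{1/n}$.
\end{proof}

\noindent{\it Note.} For $A=I$, identity \eqref{eq:average} is Kubota's formula. Together with \eqref{eq:mink} for $L=B$, it gives
\[|K|\int_{S^{n-1}}S(P_{\xi^\perp}(K))\,d\sigma(\xi)\ls\frac{(n-1)\omega_{n-1}}{n^2\omega_n}\,S(K)^2,\]
which is \cite[Theorem 1.4]{GKV} without its factor $2$.

\medskip

Finally, \cite[Theorem 4.1]{GKV} also records a bound that does not involve $\partial_K$, obtained by inserting Ball's estimate
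$\partial_K\ls cn$ in \eqref{eq:main}. For this bound, monotonicity of mixed volumes is enough.

\begin{proposition}
Every convex body $K$ in ${\mathbb R}^n$ satisfies
\[|K|^{\frac1n}\min_{\xi\in S^{n-1}}S(P_{\xi^\perp}(K))\ls(n-1)\omega_n^{\frac1n}\,S(K)\ls\sqrt{2\pi en}\;S(K).\]
\end{proposition}

\begin{proof}
Translate $K$ so that one of its longest chords is $[0,x]$. Then $[0,x]\subseteq K\subseteq\|x\|_2B$. The first inclusion,
with \eqref{eq:proj} and \eqref{eq:surface}, gives
\[\|x\|_2\,S(P_{x^\perp}(K))\ls n(n-1)V_K(B,K)=(n-1)S(K).\]
The second gives $|K|^{1/n}\ls\omega_n^{1/n}\|x\|_2$. Combine the two, and use the standard estimate
$\omega_n^{1/n}\ls\sqrt{2\pi e/n}$.
\end{proof}

\end{document}
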